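\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\qH{{\mathbb H}}
\newcommand\F{{\mathbb F}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fz{{\mathfrak z}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\UU{{\rm U}}
\newcommand\LG{{\rm G}}
\newcommand\LF{{\rm F}}
\newcommand\LE{{\rm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
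\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}

\begin{document}

\title[Symmetric subquotients and large isotropy groups]
{Symmetric subquotients of manifolds with large isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C30, 53C35, 22E46, 57S15}


\keywords{homogeneous space, isotropy representation, cohomogeneity,
symmetric space}

\begin{abstract}
We show that a simply connected Riemannian homogeneous space whose
isotropy group acts with cohomogeneity~$c$ has a symmetric subquotient
of codimension at most~$7c$, and that it fibres over a product of
generalized Grassmannians with totally geodesic fibres of dimension at
most $4c(c+3)$. Both bounds are attained. For each~$c$, this reduces
the classification in all dimensions to Lie algebra data of bounded
size.
\end{abstract}

\maketitle


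\section{Introduction and results}\label{intro}

Let $G$ be a closed connected group of isometries of a complete
connected Riemannian manifold~$M$, and let $K=G_p$ be the isotropy
group at a point of a principal orbit. We write $c(K,M)$ for the
cohomogeneity of the $K$-action on~$M$. It agrees with the
cohomogeneity of the isotropy representation on~$T_pM$, and we call it
the {\em isotropy cohomogeneity}. For a homogeneous space $M=G/K$ it is
the number of independent invariants of a pair of points.

The value one characterizes the two-point homogeneous spaces, and these
are symmetric~\cite{helgason}. Kollross and Samiou~\cite{ks} asked for
the manifolds of low isotropy cohomogeneity and classified those for
which it is two. Beyond this, the classifications known to us assume
that $G$ is reductive. For compact~$G$, the isotropy cohomogeneity is
the rank plus twice the complexity of the complexification
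of~$G/K$~\cite{panyushev}. There are lists of the spaces of complexity
zero \cite{kraemer,brion,mikityuk} and one~\cite{ac}, and the generic
stabilizers of the isotropy representations are known~\cite{losev}.
Spaces of semisimple groups with polar isotropy representation are
classified in \cite{kp,ddk}.

In this article we describe the structure of~$M$ for every value of the
isotropy cohomogeneity, with no assumption on~$G$. Each non-symmetric
homogeneous space in~\cite{ks} is a bundle over a symmetric space with
fibres of dimension at most seven. We will see that this number governs
all cohomogeneities.

We call a homogeneous space $H/L$ {\em symmetric} if $\fl$ is the fixed
point set of an involutive automorphism of~$\fh$. Its universal cover
is then the affine symmetric space determined by the Lie triple system
on the $(-1)$-eigenspace. Besides the Riemannian symmetric spaces, only
one family will occur. Let $\F=\R$, $\CC$ or~$\qH$ and let $b$ be a
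Hermitian $k\times k$ matrix over~$\F$. The matrices
$\left(\begin{smallmatrix}0&X\\-bX^*&0\end{smallmatrix}\right)$ with
$X\in\F^{n\times k}$ form a Lie triple system, with bracket
\begin{equation}\label{triple}
[[X,Y],Z]=(YbX^*-XbY^*)Z-Zb\,(Y^*X-X^*Y).
\end{equation}
We call the corresponding simply connected symmetric space a {\em
generalized Grassmannian of type $(\F,n,k)$}; such spaces are among the
homotopes studied in~\cite{bb}. For $b=1$, $-1$ and~$0$ one obtains the
compact Grassmannian, its non-compact dual and flat space.

Our main result is the following.

\begin{theorem}\label{main}
Let $M=G/K$ be a Riemannian homogeneous space with $K$ connected, and
let $c=c(K,M)$. Then there are closed connected subgroups
$K\subseteq L\subseteq H\subseteq G$ such that $S=H/L$ is symmetric and
$$
\dim M-\dim S\;\le\;7\,\bigl(c-c(K,S)\bigr).
$$
The submanifold $H/K$ and the fibres of $H/K\to S$ are totally geodesic
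in~$M$. The universal cover of~$S$ is a product of a Riemannian
symmetric space and generalized Grassmannians.
\end{theorem}

Thus every Riemannian homogeneous space is symmetric up to $7c$
dimensions. For instance, if $K$ is a maximal connected subgroup of~$G$
and $\dim M>7c$, then $M$ is locally symmetric. The constant~$7$ is
optimal for every~$c$, see Section~\ref{sharp}.

Theorem~\ref{main} gives information as soon as $\dim M>7c$. When the
dimension exceeds a quadratic function of~$c$, we can say how $M$ is
built.

\begin{theorem}\label{series}
Let $M=G/K$ be a simply connected Riemannian homogeneous space and let
$c=c(K,M)$. Then there is a canonical homogeneous fibre bundle
$$
F\hookrightarrow M\longrightarrow B_1\times\dots\times B_r,\qquad r\ge0,
$$
with totally geodesic fibres, such that $B_i$ is a generalized
Grassmannian of type $(\F_i,n_i,k_i)$ with $n_i>k_i\ge 1$, and
$$
c'=c-(k_1+\dots+k_r)\ge0,\qquad \dim F\le4c'(c'+3).
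$$
Moreover, $M$ is isometric to the space $M(\Sigma;n_1,\dots,n_r)$
constructed in Section~\ref{construction} from a seed~$\Sigma$ whose
size is bounded in terms of~$c$. Conversely, every seed defines locally
homogeneous spaces for all $n_i\ge k_i$, and their isotropy
cohomogeneity does not depend on the~$n_i$.
\end{theorem}

A seed consists of a Lie algebra and some linear maps satisfying three
identities in which the $n_i$ do not appear. So, above dimension
$4c(c+3)$, all homogeneous spaces of isotropy cohomogeneity~$c$ belong
to infinite series, as the Berger spheres and the Heisenberg groups do
for $c=2$. We do not enumerate the seeds. No list for general~$c$ can
be expected, since it would include all metric Lie algebras of
dimension~$c$. The counterpart of both theorems for non-transitive
actions is Theorem~\ref{inhom}.

We proceed as follows. Section~\ref{estimates} contains lower bounds
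for the cohomogeneity of a representation. In Section~\ref{reps} we use
them to determine the structure of all representations, reducible or
not, whose dimension exceeds seven times the cohomogeneity. In
Section~\ref{homog} we study the Lie brackets compatible with such an
isotropy representation and prove Theorems \ref{main} and~\ref{series}.
Section~\ref{inhomog} treats the inhomogeneous case.

The use of fixed spaces of normal subgroups of~$K$ to produce
subalgebras and totally geodesic fibres is taken from
\cite[Sections~2 and~3]{ks}. The idea of raising the rank of a
classical group to obtain a series of manifolds is known for compact
transformation groups, notably from Wilking's stability
theorem~\cite{wilking}; for linear actions see also~\cite{gozzi}.


\section{Cohomogeneity estimates}\label{estimates}

In this section and the next, $K$ is a compact connected Lie group and
all modules are real and orthogonal. Passing to a finite cover, we
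assume that $K$ is the product of a torus and of simply connected
simple groups, its {\em simple factors}. The {\em excess} of a
module~$V$ is
$$
f(V)=f(K,V)=\dim V-7\,c(K,V).
$$
It does not increase when $K$ is replaced by a subgroup. Let $K_V$ be
the identity component of a principal isotropy group of~$V$ and put
$f(V'\mid V)=f(K_V,V')$. From $c(K,V\oplus V')=c(K,V)+c(K_V,V')$ we get
\begin{equation}\label{submod}
\begin{gathered}
f(V\oplus V')=f(V)+f(V'\mid V),\\
f(V'\mid V\oplus V'')\le f(V'\mid V)\le f(V').
\end{gathered}
\end{equation}
In particular, $f$ is subadditive.

Call a compact connected group {\em thin} if all its simple factors are
three-dimensional. Closed connected subgroups and quotients of thin
groups are thin.

\begin{lemma}\label{thin}
If $K$ is thin, then $f(V)\le0$ for every module~$V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible and almost effective. If $K$ has
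$s$ simple factors, then $\dim K\le3s+1$ and $\dim V\ge2^s$. Suppose
$f(V)>0$. Then $\dim V\ge8$ and $6\dim V<7\dim K$. Hence $s\le3$,
$\dim V\le11$ and $c(K,V)=1$. But no thin group is transitive on a
sphere of dimension greater than three \cite[7.13]{besse}.
\end{proof}

Now fix a simple factor~$N$ and write $K=N\times C$. Let $E$ be a
nontrivial irreducible $N$-module, let $\F={\rm End}_N(E)$ and put
$d=\dim_\R\F$, $n=\dim_\F E$. A $K$-module~$Y$ which is a multiple
of~$E$ as an $N$-module can be identified with $\F^{n\times k}$, with
the scalar product ${\rm Re}\tr(xy^*)$. Here $N$ acts from the left
through $\UU(n,\F)$, and $C$ acts from the right through $\UU(k,\F)$, a
group of dimension
$$
u(k)=\tfrac12\,dk(k+1)-k.
$$
We call $E$ {\em standard} if the image of~$N$ in $\UU(n,\F)$ is
$\SO(n)$, $\SU(n)$ or $\Sp(n)$, for $\F=\R$, $\CC$ or~$\qH$,
respectively.

Let $q=\min(n,k)$. For generic $y\in Y$ the matrix $yy^*$ has $q$
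distinct positive eigenvalues. They are $K$-invariant, and if
$(a,a')\in N\times C$ fixes~$y$, then $a$ commutes with~$yy^*$. Hence
\begin{equation}\label{svd}
\begin{gathered}
c(K,Y)\ge q,\quad\text{and the projection of $K_Y$ to $N$}\\
\text{acts on $E$ through }\UU(1,\F)^q\times\UU(n-q,\F).
\end{gathered}
\end{equation}

We say that a $K$-module $X$ is {\em dominated by~$N$} if $N$ has no
nonzero fixed vector in~$X$ and every simple factor acting nontrivially
on~$X$ has dimension at most $\dim N$. We write $C|_X$ for the image
of~$C$ in $\SO(X)$.

\begin{lemma}\label{half}
Let $\dim N>3$ and let $Y$ be an irreducible $K$-module dominated
by~$N$. Then $\dim C|_Y\le\frac12\dim Y$, unless $Y=\qH^{n\times n}$
and both $N$ and $C|_Y$ are $\Sp(n)$.
\end{lemma}

\begin{proof}
Let $N=N_1,\dots,N_t$ be the simple factors acting nontrivially on~$Y$,
and let $E_1\otimes\dots\otimes E_t$ be an irreducible constituent of
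$Y\otimes\CC$. Put $e_j=\dim_\CC E_j\ge2$, $m_j=\min(e_1,e_j)$ and
$e'=e_2\cdots e_t$. Then $e'\ge e_2+\dots+e_t$.

If $Y\otimes\CC$ is reducible, then $\dim Y=2e_1e'$, the central torus
acts through a group of dimension at most one, and
$\dim N_j\le m_j^2-1\le e_1e_j-1$. Hence $\dim C|_Y\le e_1e'$.

If $Y\otimes\CC$ is irreducible, then $\dim Y=e_1e'$, the central torus
acts trivially, and all $E_j$ are self-dual. Thus $e_1\ge4$ and
$2\dim N_j\le m_j(m_j+1)$. For $e_j\ne e_1$ this is at most $e_1e_j$,
so we may assume $e_2=e_1$. If $t\ge3$, then $e''=e_3\cdots e_t\ge2$
and
$$
2\dim C|_Y\le(e_1+1)(e_1+e'')\le e_1^2e''=\dim Y.
$$
If $t=2$ and $2\dim N_2>e_1^2$, then $E_1$ and $E_2$ are symplectic,
say $e_1=2n$. Both groups have codimension less than~$n$ in $\Sp(n)$,
and so they coincide with it.
\end{proof}

Put $g(X)=-f(C,X)$. This function is superadditive, and
$g(X)\ge6\dim X-7\dim C|_X$. For a closed connected subgroup
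$A\subseteq N$ we have $c(A\times C,X)\ge c(C,X)-\dim A$, that is,
\begin{equation}\label{budget}
f(A\times C,X)\le7\dim A-g(X).
\end{equation}
We will compare $g$ with the function
$$
\varphi_E(j)=6j\dim E-7u(j).
$$
Note that $\varphi_E(1)=6\dim E-7(d-1)$ and
$\varphi_E(2)=12\dim E-7(3d-2)$.

\begin{lemma}\label{gbound}
Let $\dim N>3$ and let $Y=\F^{n\times k}$ be dominated by~$N$. Then
$g(Y)\ge0$ and $g(Y)\ge\varphi_E(k)$. If $(N,E)\ne(\Sp(n),\qH^n)$, then
also
$$
g(Y)\ge\tfrac52\dim Y,\qquad\text{and}\qquad
g(Y)\ge\varphi_E(j)\quad\text{for }j\le k,\ 2j<n.
$$
\end{lemma}

\begin{proof}
The bound $\varphi_E(k)$ follows from $\dim C|_Y\le u(k)$. By
Lemma~\ref{half}, each irreducible summand $Y'$ satisfies
$g(Y')\ge\frac52\dim Y'$ or, in the exceptional case,
$g(Y')\ge\varphi_E(n)=10n^2-7n>0$. Only the last claim remains. If
$k\ge\frac{12}5j$, then $\frac52\dim Y\ge6j\dim E\ge\varphi_E(j)$.
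Otherwise $\frac72(k+j+1)<6(2j+1)\le6n$, and therefore
$$
\varphi_E(k)-\varphi_E(j)
=(k-j)\left(6dn+7-\tfrac72d(k+j+1)\right)\ge0.
$$
\end{proof}

The next two lemmas show that a simple factor cannot contribute to the
excess once it shares an irreducible summand with a factor which is at
least as large.

\begin{lemma}\label{thinsub}
Let $X$ be dominated by~$N$ and let $A\subseteq N$ be thin. Then
$f(A\times C,X)\le0$.
\end{lemma}

\begin{proof}
We may assume that $X=\F^{n\times k}$ is $K$-irreducible and, by
Lemma~\ref{thin}, that $C|_X$ is not thin. Then $N$ is not thin either.
So $n$ and $k$ are both at least $5$, $3$ or~$2$, for $\F=\R$, $\CC$
or~$\qH$, respectively. A thin group with $s$ simple factors has
dimension equal to its rank plus~$2s$, and $2s\le n$ if it lies
in~$\UU(n)$. Thus $\dim A$ is at most $\frac32n$, $2n$ or~$3n$,
respectively.

By Lemma~\ref{half} we now have $g(X)\ge\frac52dnk\ge7\dim A$, unless
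$\F=\qH$ and $k\in\{2,n\}$. In these cases $g(X)\ge\varphi_E(k)$, which
is $48n-70$ or $10n^2-7n$, and this is at least~$21n$ for $n\ge3$. So
\eqref{budget} proves the claim except for $X=\qH^{2\times2}$.

In this case $x\mapsto xx^*$ maps $X$ onto a cone with nonempty
interior in the space $\R\oplus\R^5$ of Hermitian matrices. As $A$ is
not transitive on the $4$-sphere, the cohomogeneity is at least three,
while $\dim X=16$.
\end{proof}

\begin{lemma}\label{share}
Let $Y$ be an irreducible $K$-module on which both $N$ and another
simple factor $N'$ with $\dim N'\ge\dim N$ act nontrivially. Then the
projection of $K_Y$ to~$N$ is thin.
\end{lemma}

\begin{proof}
Write $Y=\F^{n\times k}$. For $k\ge n$ the claim follows
from~\eqref{svd}. Let $k<n$. Then
$$
\dim N\le\dim N'\le u(k)\le\tfrac12\dim Y.
$$
Since $\dim N\le u(k)$, the module $E$ is not standard. Let $\kappa$ be
the eigenvalue of the Casimir operator on~$E$, normalized to be one on
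the adjoint module. It increases with the highest weight, and the only
fundamental representations for which it is less than~$\frac12$ are the
standard ones of $\SU(m)$ and $\Sp(m)$. Hence $\kappa\ge\frac12$.

Choose a generic $y\in Y$ which is principal for both $K$ and~$N$, and
suppose that the projection of $K_y$ to~$N$ contains a simple group of
dimension greater than three. By~\eqref{svd} this group acts trivially
on the column space of~$y$, so it lies in~$N_y$. We now use the trace
argument of~\cite{ave}. As an $N_y$-module, $Y$ is the sum of
$\fn/\fn_y$ and a trivial module. For a non-central $\xi\in\fn_y$ this
gives
$$
1>\frac{\tr_Y\xi^2}{\tr_\fn({\rm ad}\,\xi)^2}
=\kappa\,\frac{\dim Y}{\dim N}\ge1,
$$
a contradiction.
\end{proof}


\section{Representations of positive excess}\label{reps}

\subsection{Dominated modules}

Table~\ref{small} lists, up to automorphisms, the non-standard
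nontrivial irreducible modules $E$ of simple groups~$N$ with $\dim N>3$
for which $\varphi_E(1)<7\dim N$, that is,
$\dim E<\frac76(\dim N+d-1)$. The list follows from Weyl's dimension
formula. The complex irreducible representations of dimension less than
$\dim N$ are tabulated in~\cite{ave}, and the only entries which do not
come from these are Nos.~1, 2, 7 and~12.

The group $N\cdot\UU(1,\F)$ acts on~$E$ with cohomogeneity at
least~$c_E$, and the column~$A$ gives the local type of the projection
to~$N$ of its connected principal isotropy group. For $\LG_2$ and
$\Spin(7)$ these are the familiar transitive actions on spheres. The
entry for $\Spin(11)$ follows by restriction from $\Spin(12)$. All
other entries are isotropy representations of symmetric spaces, so the
data can be read off from the Satake diagrams
\cite[Ch.~X, Table~VI]{helgason}.

\begin{table}[ht]\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
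No.&$N$&$E$&$\dim E$&$d$&$c_E$&$A$\\\hline\hline
1&any&$\fn$&$\dim N$&1&$\rk N$&thin\\\hline
2&$\Spin(m)$, $m\ge13$&$S^2_0\R^m$&$\frac12(m-1)(m+2)$&1&$m-1$&thin\\\hline
3&$\SU(m)$, $m\ge7$&$S^2\CC^m$&$m(m+1)$&2&$m$&thin\\\hline
4&$\SU(m)$, $m\ge5$&$\Lambda^2\CC^m$&$m(m-1)$&2&$\lfloor m/2\rfloor$&thin\\\hline
5&$\Sp(m)$, $m\ge3$&$[\Lambda^2_0\CC^{2m}]_\R$&$(m-1)(2m+1)$&1&$m-1$&thin\\\hline
6&$\SU(6)$&$\Lambda^3\CC^6$&40&4&4&thin\\\hline
7&$\SU(8)$&$[\Lambda^4\CC^8]_\R$&70&1&7&thin\\\hline
8&$\Spin(7)$&spin&8&1&1&$\LG_2$\\\hline
9&$\Spin(9)$&spin&16&1&1&$\Spin(7)$\\\hline
10&$\Spin(10)$&half-spin&32&2&2&$\UU(4)$\\\hline
11&$\Spin(11)$, $\Spin(12)$&(half-)spin&64&4&4&thin\\\hline
12&$\Spin(16)$&half-spin&128&1&8&thin\\\hline
13&$\LG_2$&$\R^7$&7&1&1&$\SU(3)$\\\hline
14&$\LF_4$&$\R^{26}$&26&1&2&$\Spin(8)$\\\hline
15&$\LE_6$&$\CC^{27}$&54&2&3&$\Spin(8)$\\\hline
16&$\LE_7$&$\qH^{28}$&112&4&4&$\Spin(8)$\\\hline
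\end{tabular}\vspace{1em}
\caption{Small non-standard modules of simple groups}\label{small}
\end{table}

\begin{proposition}\label{blocks}
Let $X$ be a $K$-module dominated by~$N$ with $f(X)>0$. Then
$X=U\oplus W$, where $U$ and $W$ are sums of $N$-isotypic components,
$f(W\mid U)\le0$, and one of the following holds.
\begin{enumerate}
\item[(a)] $W=0$, and either $U$ is a multiple of a standard module of
dimension at least eight, or $N=\Spin(8)$ and $U$ is the sum of two
such multiples.
\item[(b)] $N=\Spin(m)$, $U$ is a multiple of one of Nos.~8--12, and
$W$ is a multiple of~$\R^m$. Either $U$ is $K$-irreducible, or $m=9$,
$U=\R^{16\times2}$ and $W=0$.
\item[(c)] Either $U$ is one of Nos.~1--7, 14--16, or $N=\LF_4$ and
$U=\R^{26\times2}$ is $K$-irreducible. If $W\ne0$, then $U$ is one of
Nos.~1--5, $W$ is a multiple of the standard module, and $N$ is
$\SU(m)$ with $m\ge6$, $\Sp(m)$ with $m\ge3$, or $\Spin(m)$ with
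$m\ge9$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{thin} we have $\dim N>3$. By~\eqref{budget} the
$N$-isotypic components $X_E$ of~$X$ satisfy
\begin{equation}\label{sum}
\sum\nolimits_E g(X_E)<7\dim N.
\end{equation}
We always estimate the terms of this sum by Lemma~\ref{gbound}. In
particular, they are non-negative, and every non-standard~$E$ occurring
in~$X$ is listed in Table~\ref{small}. All entries of the table have
$n\ge7$ and $\varphi_E(1)\ge\dim N$. All except Nos.~8, 9, 13 and~14
satisfy
\begin{equation}\label{twice}
2\varphi_E(1)\ge\varphi_E(2)\ge7\dim N.
\end{equation}

\paragraph{\em The case where the adjoint module occurs}
By~\eqref{sum} it occurs only once, and the sum~$W$ of the other
components consists of standard modules. Let $U$ be the adjoint
summand. Lemma~\ref{thinsub} gives $f(W\mid U)\le0$. Hence
$\dim N-7\rk N=f(U)>0$. This excludes $\SU(m)$ for $m\le6$ and
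$\Spin(m)$ for $m\le8$, so (c) holds. From now on we assume that the
adjoint module does not occur.

\smallskip
\paragraph{\em The groups $\SU(3)$, $\LG_2$ and $\Spin(m)$, $5\le m\le8$}
We first show that $f(X_E)\le0$ if $\dim E\le7$. Write
$X_E=\F^{n\times k}$. For $k\le n$ use~\eqref{svd}. For $k>n$ one has
$g(X_E)\ge\frac52dnk\ge7\dim N$, except when $N=\Spin(7)$ and $k=8$.
Then $C|_{X_E}\ne\SO(8)$ by domination, so
$g(X_E)\ge6\cdot56-7\cdot27=7\dim N$. Now \eqref{budget} proves the
claim. It excludes $\SU(3)$ and~$\LG_2$.

Let $N=\Spin(m)$ with $m=5$, $6$ or~$7$. Then $X=U\oplus W$, where $U$
consists of $k$ copies of the eight-dimensional spin module and
$W=\R^{m\times l}$. We have $f(W\mid U)\le f(W)\le0$. Therefore
$f(U)>0$ and $f(U\mid W)>0$.

If $m\le6$, then \eqref{svd} and Lemma~\ref{thinsub} show that $l=0$,
which gives~(a), or that $(m,l)=(6,1)$. In the latter case \eqref{sum}
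gives $20k+36<105$, so $k\le3$. For $k=1$ we have $c(K,X)\ge2$. For
$k\ge2$ the projection of $K_U$ to $N=\SU(4)$ is thin, hence not
transitive on the unit sphere of~$W$, and $c(K,X)\ge k+2$. As
$\dim X=8k+6$, both cases contradict $f(X)>0$.

For $m=7$ and~$8$ we use the following consequence of~\eqref{svd}. If a
subgroup of~$K$ fixes a nonzero vector of $E=\R^8$ through its
projection to~$N$, then its cohomogeneity on
$\R^{8\times j}=\R^{7\times j}\oplus\R^j$ is at least $j+1$ for
$1\le j\le7$.

Let $m=7$. Then $20k<147$, so $k\le7$. If $U=U'\oplus U''$ with nonzero
$K$-submodules, we apply this remark to the action of $K_{U'}$
on~$U''$. We get $c(K,U)\ge k+1$ and $f(U)\le k-7\le0$. So $U$ is
irreducible and (b) holds.

Let $m=8$, and suppose that all three eight-dimensional modules occur,
with total multiplicity~$k$. Here $\varphi_E(j)=48$, $89$, $123$ for
$j=1,2,3$, and $7\dim N=196$, so $k\le4$. The connected principal
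isotropy group of the sum of two components fixes a nonzero vector in
two of these modules. Hence it projects into~$\LG_2$ and fixes one in
the third. Again $c(K,X)\ge k+1$, contradicting $f(X)>0$. Thus (a)
holds.

\smallskip
\paragraph{\em The remaining groups}
Now $N$ has at most one standard module, and its dimension exceeds
eight. If $X$ is a multiple of it, (a) holds. Otherwise let $W$ be the
standard component, let $l\ge0$ be its multiplicity, and let $U$ be the
sum of the other components. By \eqref{sum} and~\eqref{twice}, $U$ is
$N$-irreducible unless $N$ is $\Spin(9)$ or~$\LF_4$. For these groups
$\varphi_E(3)=267$ and~$447$, respectively, so $U$ consists of at most
two copies of~$E$.

If the group~$A$ in Table~\ref{small} is thin, then $f(W\mid U)\le0$ by
Lemma~\ref{thinsub}. If $N$ is exceptional, then $W=0$. This leaves
$N=\Spin(m)$ with $m=9$ or~$10$, where \eqref{sum} gives $g(W)<156$ or
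$g(W)<130$, respectively. Since $\varphi_{\R^9}(4)=174$ and
$\varphi_{\R^{10}}(3)=159$, we get $l\le3$ or $l\le2$. In both cases
$A$ has no irreducible real module of dimension~$m$, so it preserves a
proper decomposition of~$\R^m$. For $l\ge1$ it follows that
$c(K_U,W)\ge l+1\ge ml/7$. Hence $f(W\mid U)\le0$ in all cases.

It remains to verify the additional assertions in (b) and~(c). For
Nos.~6 and~7, \eqref{sum} forces $W=0$, because $219+65>245$ and
$420+89>441$. For $U=\Lambda^2\CC^5$ it gives $l\le1$, because
$113+92>168$. The stabilizer of a generic skew form preserves a
splitting $\CC^5=\CC^2\oplus\CC^2\oplus\CC$. So $l=1$ would give
$c(K,X)\ge2+3$ and $\dim X=30$, which is impossible.

Finally suppose that $U$ is $K$-reducible. Then $U=E\oplus E$ and $C$
acts trivially on~$U$. For $N=\Spin(9)$, the group $A=\Spin(7)$ splits
$E$ as $\R\oplus\R^7\oplus\R^8$, so $c(K,U)\ge4$ and $f(U)\le4$. Now
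\eqref{sum} gives $g(W)<60$, hence $l\le1$. For $l=1$ we would have
$f(W\mid U)\le-5$, so $W=0$. For $N=\LF_4$, the group $A=\Spin(8)$
splits $E$ into two trivial modules and the three eight-dimensional
ones. As we saw above, its cohomogeneity on the sum of the latter is at
least four. Thus $c(\LF_4,U)\ge2+2+4=8$, while $\dim U=52$. So this
case does not occur.
\end{proof}

Put $\psi(t)=4t(t+3)$. On the non-negative integers, $\psi$ is
superadditive and $\psi(t)-7t$ is increasing.

\begin{corollary}\label{quad}
Let $X$ be as in Proposition~\ref{blocks}. Then
$\dim X\le\psi(c(K,X))$, unless $X=\F^{n\times k}$ with $n>k$ is a
multiple of a standard module of dimension at least eight.
\end{corollary}

\begin{proof}
Let $t=c(K,U)$. Since $\dim W\le7(c(K,X)-t)$, it suffices to show
$\dim U\le\psi(t)$. Every entry of Table~\ref{small} satisfies
$\dim E\le\psi(c_E)$. For $\Spin(7)$ and $\Spin(9)$ in case~(b) we have
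$\dim U\le16t$ by~\eqref{svd}. The same holds for two components of
$\Spin(8)$, as \eqref{sum} bounds their total multiplicity by nine. For
$U=\R^{26\times2}$ we have $t\ge c(\LF_4,U)-1\ge7$.

There remains a standard $U=\F^{n\times k}$ with $k\ge n$. Here
$t\ge n$ and $\dim N\le2n^2+n$. An exceptional summand~$Y$ as in
Lemma~\ref{half} has cohomogeneity~$n$ and
$\dim C|_Y=\frac12\dim Y+n$. Hence $\dim C|_U\le\frac12\dim U+t$. From
$\dim U\le t+\dim N+\dim C|_U$ we get
$\dim U\le4t+2\dim N\le4t^2+6t$.
\end{proof}

\subsection{Arbitrary modules}

Let $V$ be any $K$-module. For a simple factor~$N$, let $V(N)$ be the
orthogonal complement of the fixed space of~$N$. We call $N$ {\em
stable} if $V(N)=\F^{n\times k}$ is a multiple of a standard module of
dimension at least eight and $n>k\ge1$.

\begin{proposition}\label{global}
Let $V$ be a $K$-module.
\begin{enumerate}
\item[(i)] There are simple factors $N_i$, $i\in I$, such that $V(N_i)$
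is dominated by~$N_i$ and has positive excess, and $N_j$ acts trivially
on $V(N_i)$ for $j\in I\setminus\{i\}$. They can be chosen so that the
decompositions $V(N_i)=U_i\oplus W_i$ of Proposition~\ref{blocks}
satisfy
$$
f(V)\le f\Bigl(\bigoplus\nolimits_{i\in I}U_i\Bigr).
$$
\item[(ii)] The modules $V(N)$ of distinct stable factors are
orthogonal. Let $k_1,\dots,k_r$ be their multiplicities and let $V_0$
be the common fixed space of the stable factors. Then
$c'=c(K,V)-\sum k_i\ge0$ and $\dim V_0\le\psi(c')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Order all simple factors $N_1,\dots,N_s$ by non-increasing dimension.
Let $X_i$ be the sum of the irreducible submodules on which $N_i$ acts
nontrivially and $N_1,\dots,N_{i-1}$ act trivially. It is dominated
by~$N_i$. Let $X_{s+1}$ be the common fixed space of all~$N_i$. Put
$$
K_i=K_{X_1\oplus\dots\oplus X_{i-1}},\qquad c_i=c(K_i,X_i),\qquad
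f_i=\dim X_i-7c_i.
$$
Then $c(K,V)=\sum c_i$ and $f(V)=\sum f_i$. Let $I=\{i\mid f_i>0\}$. By
Lemma~\ref{thin}, $s+1\notin I$.

Let $i\in I$. If $N_i$ acted nontrivially on some $X_j$ with $j<i$,
then the projection of $K_i$ to~$N_i$ would be thin by
Lemma~\ref{share}, and Lemma~\ref{thinsub} would give $f_i\le0$. Hence
$X_i=V(N_i)$. Also $f(X_i)\ge f_i>0$, so Proposition~\ref{blocks}
applies to~$X_i$. By~\eqref{submod},
$$
f_i\le f\Bigl(U_i\Bigm|\bigoplus\nolimits_{j\in I,\,j<i}U_j\Bigr)
+f(W_i\mid U_i).
$$
The last term is non-positive. Summing over~$I$ proves~(i).

If $N_i$ is stable, with $V(N_i)=\F^{n\times k}$, then every other
simple factor acting nontrivially on $V(N_i)$ has dimension at most
$u(k)<\dim N_i$. Hence $V(N_i)=X_i$, and $c_i\ge k$ by~\eqref{svd}. So
these modules are orthogonal, and $V_0$ is the sum of the
remaining~$X_i$. Each of the latter satisfies $\dim X_i\le\psi(c_i)$.
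For $i\notin I$ this holds because $\dim X_i\le7c_i$, and for $i\in I$
it follows from Corollary~\ref{quad} and $c(K,X_i)\le c_i$. Since
$\psi$ is superadditive, (ii) follows.
\end{proof}


\section{The homogeneous case}\label{homog}

Let $M=G/K$ with $K$ connected. We write $\fg=\fk\oplus V$ with a
$K$-invariant complement $V\cong T_pM$ and apply the results of
Section~\ref{reps} to~$V$.

\subsection{Brackets on standard modules}

We write $\fu(k,\F)$ for the skew-Hermitian $k\times k$ matrices, and
$a_\fn$ for the orthogonal projection of $a\in\fu(n,\F)$ to~$\fn$.

\begin{lemma}\label{grass}
Let $\fz\oplus\fn\oplus U$ be a Lie algebra in which $\fz$ is the
centralizer of~$\fn$ and $U=\F^{n\times k}$ is a multiple of a standard
$N$-module of dimension at least eight. Then there are a homomorphism
$\rho\colon\fz\to{\mathfrak{gl}}(k,\F)$, a Hermitian matrix~$b$ and a
linear map $\omega\colon\fu(k,\F)\to\fz$ such that
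$$
[z,X]=-X\rho(z),\qquad
[X,Y]=(YbX^*-XbY^*)_\fn+\omega(Y^*X-X^*Y)
$$
for $z\in\fz$ and $X,Y\in U$, and \eqref{triple} holds. For
$N=\Spin(9)$ and $U=\R^{16\times2}$ the same is true with $b=0$.
\end{lemma}

\begin{proof}
The map $\rho$ exists by Schur's Lemma. The irreducible module~$E$
carries no nonzero invariant trilinear form, so
$[U,U]\subseteq\fz\oplus\fn$. The $N$-invariant alternating forms
on~$U$ are the linear functions of $P=Y^*X-X^*Y$, which gives~$\omega$.
The module~$E$ occurs exactly once in $\fn\otimes E$. Hence the
equivariant maps $\fn\to{\mathfrak{so}}(U)$ are
$a\mapsto(X\mapsto aXb)$ with $b$ Hermitian. Dualizing, we obtain the
stated $\fn$-component of~$[X,Y]$.

Let $N=\Spin(9)$. Choose orthonormal $x,y\in E$ with
$a=(yx^*-xy^*)_\fn\ne0$. Nonzero elements of $\fn$ have rank greater
than two on~$E$, so there is $z\perp x,y$ with $az\ne0$. Let $v,w$ be
linearly independent row vectors in~$\R^2$. In the Jacobi identity for
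$xv$, $yv$, $zw$, the coefficient of~$w$ is $(vbv^*)\,az$. Hence $b=0$.

In all cases, the difference of the two sides of~\eqref{triple} now has
the form $Z\,D(P)$ with a linear map
$D\colon\fu(k,\F)\to\F^{k\times k}$. Here we use that for $\F=\CC$
\begin{equation}\label{trace}
(YbX^*-XbY^*)_\fn=YbX^*-XbY^*+\tfrac1n\tr(bP)\,1_n.
\end{equation}
Both sides of~\eqref{triple} have vanishing cyclic sum. Taking $X$
and~$Y$ supported in the first row and $Z$ in the second, we get
$D(P)=0$. The matrices $P$ obtained in this way span $\fu(k,\F)$, so
$D=0$.
\end{proof}

\begin{lemma}\label{irred}
Let $U$ be a Lie triple system on which a compact group~$K$ acts
irreducibly by automorphisms. Then $U$ belongs to a Riemannian
symmetric space.
\end{lemma}

\begin{proof}
Let $\fd\subseteq{\rm End}(U)$ be the algebra of inner derivations and
let $\fr$ be the radical of the Lie algebra $\fs=\fd\oplus U$. It is
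invariant under $K$ and under the involution of~$\fs$. If
$U\subseteq\fr$, then $\fs$ is solvable, so $[\fd,U]\ne U$. Hence
$\fd=0$ and the space is flat. Otherwise $\fr\cap U=0$, so $\fr$ lies
in~$\fd$ and annihilates~$U$, that is, $\fr=0$. The Killing form
of~$\fs$ is then nondegenerate and $K$-invariant on~$U$. So it is
definite on~$U$, and it is preserved by~$\fd$.
\end{proof}

\subsection{The symmetric subquotient}\label{subquot}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the factors $N_i$, $i\in I$, as in Proposition~\ref{global}(i).
Fix one of them and drop the index. We have
$$
\fg=\fz\oplus\fn\oplus U\oplus W,
$$
where $\fz$ is the centralizer of~$\fn$. Let $\sigma$ be the linear map
which is $-1$ on~$U$ and $1$ on the other summands. In case~(c) of
Proposition~\ref{blocks}, let $\tau$ be $-1$ on~$W$ and $1$ on the
other summands; in cases (a) and~(b) let $\tau={\rm id}$. We claim that
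$\tau$ is an automorphism of~$\fg$ and that, for a suitable choice of
the complement~$V$, the map $\sigma$ is an automorphism of the fixed
algebra~$\fg^\tau$.

\smallskip
\paragraph{\em Cases (a) and (b)}
If $U$ is a multiple of one standard module, the claim follows from
Lemma~\ref{grass}. If $N=\Spin(8)$ and $U=U'\oplus U''$ has two
isotypic components, then $\sigma$ is the action of a central element
of~$N$. Moreover, $[U',U'']=0$, since the product of the two central
characters does not occur in~$\fg$. In case~(b), $\sigma$ is the action
of $-1\in\Spin(m)$.

\smallskip
\paragraph{\em Case (c)}
Let $W\ne0$. The irreducible $N$-submodules of
$\fz\oplus\fn\oplus U$ are spaces of tensors of degree $0$ or~$2$ over
the real standard module, and those of~$W$ have degree~$1$. A component
of the bracket which is not preserved by~$\tau$ would give an invariant
tensor of degree $1$, $3$ or~$5$. For the groups listed in~(c) there is
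none. So $\tau$ is an automorphism and
$\fg^\tau=\fz\oplus\fn\oplus U$.

Assume that $U$ is not the adjoint module. Then $[\fz,U]\subseteq U$,
and we must show that $[U,U]$ has no component in~$U$. If
$U=\R^{26\times2}$, an element of~$K$ acts as $-1$ on~$U$, which
suffices. Otherwise $U$ is $N$-irreducible, and it is enough to see
that every invariant trilinear form on~$U$ is symmetric. For Nos.~2, 5
and~14, $U$ consists of the traceless elements of a simple Euclidean
Jordan algebra, and these forms are the multiples of
$\tr((x\circ y)\circ z)$. For $\Lambda^2\CC^6$ and $\CC^{27}$ they are
the real parts of complex multiples of the polarized cubic invariant.
In all other cases the center of~$N$ forces them to vanish.

Now let $U$ be the adjoint module and let $x\mapsto x'$ be an
$N$-isomorphism $\fn\to U$. The module $\Lambda^2\fn$ contains $\fn$
exactly once and has no invariants. Hence
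$[x',y']=\alpha[x,y]+2\beta[x,y]'$ with real constants $\alpha,\beta$.
Replacing $x'$ by $x'-\beta x$ changes $V$ to another $K$-invariant
complement and achieves $[U,U]\subseteq\fn$. For $z\in\fz$ we have
$[z,x']=\mu x+\nu x'$ with $\mu,\nu\in\R$, and
$$
0=[z,[x',y']]=2\mu[x,y]'+2\nu[x',y']
$$
shows $\mu=0$. Thus $[\fz,U]\subseteq U$, and the claim is proved.

\smallskip
\paragraph{\em Conclusion}
For $j\ne i$ the space $\fn_j\oplus U_j\oplus W_j$ centralizes~$\fn_i$.
So the choices above can be made independently, and all the maps
$\sigma_i$, $\tau_i$ commute. Let $\fh$ be the common fixed algebra of
the~$\tau_i$. The product $\sigma$ of the~$\sigma_i$ is an involutive
automorphism of~$\fh$ with $(-1)$-eigenspace $U=\bigoplus U_i$. Let
$\fl\supseteq\fk$ be its fixed algebra. The group $K$ has no nonzero
fixed vectors in $\fg/\fl$ or $\fg/\fh$, so $\fl$ and $\fh$ are their
own normalizers. Hence the corresponding connected subgroups $L$
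and~$H$ are closed. The tangent space of $S=H/L$ at the base point is
the $K$-module~$U$, and the inequality $f(V)\le f(U)$ is the one
asserted in the theorem.

The maps $\tau_i$ and $\sigma$ fix $\fk$ pointwise and act by a sign on
each $K$-isotypic component of $\fg/\fk$ and $\fh/\fk$, respectively.
So they preserve every $K$-invariant scalar product and induce local
isometries of $M$ and of $H/K$ at~$p$. Near~$p$, the common fixed point
set of the~$\tau_i$ is $H/K$ and that of~$\sigma$ is $L/K$. By
homogeneity, both submanifolds are totally geodesic.

No irreducible submodule of~$\fg$ is acted on nontrivially by two of
the~$N_i$. Therefore $[U_i,U_j]=0$ for $i\ne j$, and $U$ is the direct
sum of the Lie triple systems~$U_i$. In case~(a), Lemma~\ref{grass}
shows that $U_i$ belongs to a generalized Grassmannian or to a product
of two. In cases (b) and~(c), either $U_i$ is $K$-irreducible and
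Lemma~\ref{irred} applies, or it is flat by Lemma~\ref{grass}.
\end{proof}

\subsection{A Lie algebra construction giving all series}
\label{construction}

A {\em seed} $\Sigma$ consists of a Lie algebra~$\fz$, a
subalgebra~$\fc$, a $\fc$-invariant scalar product on $\fz/\fc$ and,
for $i=1,\dots,r$, the following data:
\begin{itemize}
\item a homomorphism $\rho_i\colon\fz\to{\mathfrak{gl}}(k_i,\F_i)$ with
$\rho_i(\fc)\subseteq\fu(k_i,\F_i)$,
\item a Hermitian $k_i\times k_i$ matrix $b_i$ over~$\F_i$,
\item a linear map $\omega_i\colon\fu(k_i,\F_i)\to\fz$.
\end{itemize}
They are required to satisfy, for $z\in\fz$ and $P\in\fu(k_i,\F_i)$,
\begin{equation}\label{seed}
\begin{aligned}
\rho_i(z)b_i+b_i\rho_i(z)^*&=0,\\
[z,\omega_i(P)]&=-\omega_i\bigl(\rho_i(z)^*P+P\rho_i(z)\bigr),\\
\rho_j(\omega_i(P))&=\delta_{ij}\,b_iP.
\end{aligned}
\end{equation}
For $n=(n_1,\dots,n_r)$ put $U_i=\F_i^{n_i\times k_i}$ and
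$$
\fg(n)=\fz\oplus\bigoplus_i\fu(n_i,\F_i)\oplus\bigoplus_iU_i,\qquad
\fk(n)=\fc\oplus\bigoplus_i\fu(n_i,\F_i).
$$
We keep the brackets of $\fz$ and of $\fu(n_i,\F_i)$. For $z\in\fz$,
$a\in\fu(n_i,\F_i)$ and $X,Y\in U_i$ we set
\begin{equation}\label{bracket}
\begin{aligned}
{}[a+z,X]&=aX-X\rho_i(z),\\
[X,Y]&=(Yb_iX^*-Xb_iY^*)+\omega_i(Y^*X-X^*Y).
\end{aligned}
\end{equation}
All other pairs of summands commute.

The first two conditions in~\eqref{seed} say that the bracket on~$U_i$
is $\fz$-equivariant. The third gives \eqref{triple} on each~$U_i$ and
$[[U_i,U_i],U_j]=0$ for $i\ne j$, hence the Jacobi identity on
$\bigoplus U_i$. So $\fg(n)$ is a Lie algebra for every~$n$.
Conversely, suppose that \eqref{bracket} defines a Lie algebra for
one~$n$ with all $n_i\ge2$. Then \eqref{seed} holds, as one sees by
evaluating the Jacobi identity on matrices supported in single rows.

Give $\fg(n)/\fk(n)=\fz/\fc\oplus\bigoplus U_i$ the orthogonal sum of
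the scalar products. This defines a locally homogeneous Riemannian
space $M(\Sigma;n)$. If $\fk(n)$ generates a closed subgroup of the
simply connected group of~$\fg(n)$, we let $M(\Sigma;n)$ be the
resulting simply connected homogeneous space.

For $n_i\ge k_i$, the map $X\mapsto X^*X$ identifies
$U_i/\UU(n_i,\F_i)$ with the cone of positive semidefinite matrices in
the space ${\rm Herm}(k_i,\F_i)$ of Hermitian matrices. Hence the
isotropy cohomogeneity of $M(\Sigma;n)$ is
\begin{equation}\label{cseed}
c\Bigl(\fc,\;\fz/\fc\oplus\bigoplus\nolimits_i{\rm Herm}(k_i,\F_i)\Bigr),
\end{equation}
which does not depend on~$n$.

\begin{proof}[Proof of Theorem~\ref{series}]
The last assertion has just been proved. Let $N_1,\dots,N_r$ be the
stable factors of~$K$, let $U_i=V(N_i)$, and let $\fz$ be the common
centralizer of the~$\fn_i$ in~$\fg$. Put $\fc=\fk\cap\fz$ and
$\fl=\fz\oplus\bigoplus\fn_i$. By Proposition~\ref{global}(ii),
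$\fg=\fl\oplus\bigoplus U_i$. As in Section~\ref{subquot}, we have
$[U_i,U_j]=0$ for $i\ne j$, and the connected subgroup~$L$ belonging
to~$\fl$ is closed.

The space $G/L$ is simply connected because $M$ is and $L$ is
connected. By Lemma~\ref{grass} it is a product of generalized
Grassmannians. The fibre $F=L/K$ is a component of the fixed point set
of $N_1\cdots N_r$, so it is totally geodesic. Its tangent space
is~$V_0$, and the bound on $\dim F$ is Proposition~\ref{global}(ii). As
$\fc$ acts faithfully on $V_0\oplus\bigoplus\F_i^{k_i}$, the dimension
of~$\fz$ is also bounded in terms of~$c$.

Lemma~\ref{grass} provides $\rho_i$, $b_i$ and~$\omega_i$. The map
$\omega_i$ takes values in~$\fz$, since $N_j$ fixes $[U_i,U_i]$ for
$j\ne i$. If no $\F_i$ equals~$\CC$, the bracket of~$\fg$
is~\eqref{bracket}, and we are done.

For $\F_i=\CC$ we must enlarge $\fn_i={\mathfrak{su}}(n_i)$ to
$\fu(n_i,\CC)$. Let $J_i$ be multiplication by $\sqrt{-1}$ on~$U_i$ and
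zero on the other summands. By the formulas of Lemma~\ref{grass} it is
a derivation of~$\fg$. It annihilates~$\fk$ and is skew-symmetric
on~$V$, so it generates isometries of~$M$ fixing~$p$. Adjoin these
derivations to $\fg$ and to~$\fk$. This does not change the orbits of
the isotropy representation, because $n_i>k_i$. Now replace $\fz$ and
$\fc$ by their images under the injective homomorphism
$$
\iota(z)=z+\sum_{\F_i=\CC}\frac{{\rm Im}\tr\rho_i(z)}{n_i+k_i}\,J_i.
$$
We have $\rho_j\circ\omega_i=0$ for $j\ne i$. For $\F_i=\CC$,
\eqref{triple} and \eqref{trace} give
$\rho_i(\omega_i(P))=b_iP+\frac1{n_i}\tr(b_iP)\,1_{k_i}$. Since
$\tr(b_iP)$ is imaginary, it follows that
$$
\iota(\omega_i(P))=\omega_i(P)+\tfrac1{n_i}\tr(b_iP)\,1_{n_i}.
$$
By~\eqref{trace}, the bracket of the enlarged algebra has the
form~\eqref{bracket}, with $\iota\circ\omega_i$ in place of~$\omega_i$
and with $\rho_i$ now given by the action of~$\iota(\fz)$. So these
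data form a seed~$\Sigma$, and $M$ is isometric to $M(\Sigma;n)$.
\end{proof}

\begin{remark}
Let $r=k_1=1$, $\F_1=\CC$, $\fz=\fu(1,\CC)$, $\fc=0$,
$\omega_1={\rm id}$ and $\rho_1=b_1\cdot{\rm id}$. Then \eqref{cseed}
equals two. For $b_1>0$, $b_1=0$ and $b_1<0$ we obtain the Berger
spheres, the Heisenberg groups and the universal covers of
$\SU(n,1)/\SU(n)$. The other infinite families of non-symmetric
homogeneous spaces in~\cite{ks} come from seeds with $r=k_1=1$ and
$\F_1=\qH$.
\end{remark}

\subsection{Sharpness}\label{sharp}

Let $M=(\Spin(7)/\LG_2)^c$. The irreducible isotropy summands are
pairwise inequivalent, so every intermediate subalgebra is a product.
As $(\Spin(7),\LG_2)$ is not a symmetric pair, the only possible~$S$ is
a point, and $\dim M=7c$. Hence the bound of Theorem~\ref{main} is
attained for every~$c$.

The constant is also optimal for manifolds which are not locally
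symmetric. Let $M$ be a power of $\Spin(9)/\Spin(7)$ with a non-round
metric. Each factor contributes to~$S$ a point, a $7$-sphere or an
$8$-sphere. Accordingly it contributes $15$, $8$ or~$7$ to
$\dim M-\dim S$, and $2$, $1$ or~$1$ to $c-c(K,S)$.

Both subgroups in Theorem~\ref{main} are needed, and so are the
non-Riemannian factors. For large~$m$, the space $\SU(m+1)/\SU(m)$,
with $c=2$, requires $L\ne K$. The space $\SO(2m+1)/\UU(m)$, with
$c=m$, requires $H\ne G$. For the unit tangent bundle
$\SO_0(m+1,1)/\SO(m)$ of hyperbolic space, with $c=4$, the space $S$
must be the space of oriented geodesics. This is a generalized
Grassmannian with indefinite~$b$.

Finally, $\LF_4/\Spin(9)$ and $\LE_8/\LE_7\cdot\Sp(1)$ have no stable
factors. They have $c=1$ and $c=4$ and dimensions $16$ and~$112$, so
the bound $4c(c+3)$ of Theorem~\ref{series} is attained. The spaces
$\SO(4c+2)/\UU(2c+1)$, $c\ge2$, of dimension $4c^2+2c$, show that its
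leading term cannot be improved.


\section{The inhomogeneous case}\label{inhomog}

In isotropy cohomogeneity two, a non-transitive action leads to a
possibly degenerate warped product \cite[Theorem~5.1]{ks}. In general
the warping function is replaced by matrix-valued functions on a
manifold of bounded dimension.

\begin{theorem}\label{inhom}
Let $G$ be a closed connected group of isometries of a complete
connected Riemannian manifold~$M$. Let $K$ be a principal isotropy
group, with identity component~$K^0$, and let $c=c(K,M)$.
\begin{enumerate}
\item[(i)] The space $G/K^0$ has a symmetric subquotient $S$ as in
Theorem~\ref{main} with
$$
\dim M-\dim S\le7\bigl(c-c(K^0,S)\bigr)-6\,c(G,M).
$$
Every tangent space of~$M$ has a subspace of codimension at most~$7c$
on which the covariant derivative $\nabla R$ of the curvature tensor
vanishes as a $5$-linear form.
\item[(ii)] The open dense union $M_0$ of the principal orbits is a
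bundle $G\times_QF$ over a homogeneous space $G/Q$ which is covered by
a product of generalized Grassmannians of types $(\F_i,n_i,k_i)$,
$n_i>k_i$. The fibre~$F$ is totally geodesic and
$\dim F\le4c'(c'+3)$, where $c'=c-\sum k_i\ge0$. There are smooth maps
$q_i$ from~$F$ to the positive definite Hermitian $k_i\times k_i$
matrices such that the metric is given by
$$
\Bigl|\,v+\sum\nolimits_iX_i\cdot x\,\Bigr|^2
=|v|^2+\sum\nolimits_i{\rm Re}\tr\bigl(X_i\,q_i(x)\,X_i^*\bigr)
$$
for $x\in F$, $v\in T_xF$ and $X_i\in\F_i^{n_i\times k_i}\subseteq\fg$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Slice Theorem, a principal orbit has a neighborhood of the form
$G/K\times D$, where $D$ is a disc of dimension $c(G,M)$ on which $K$
acts trivially. Thus $c=c(K,G/K)+c(G,M)$, and the inequality in~(i) is
Theorem~\ref{main} for $G/K^0$.

Along~$D$, the metric is a family of $K$-invariant scalar products on
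$\fg/\fk\oplus T_xD$. The maps $\tau_i$ and $\sigma$ of
Section~\ref{subquot} act by a sign on each $K^0$-isotypic component
and as the identity on the trivial one. So the maps
$\tau_i\times{\rm id}$ are local isometries, and their common fixed
point set $H/K^0\times D$ is totally geodesic. The map
$\sigma\times{\rm id}$ is a local isometry of this submanifold, and its
differential is $-1$ on~$U$. Hence $\nabla R$ vanishes on~$U$. At the
other points of~$M$ the claim follows by taking limits of such
subspaces.

For $x\in M_0$ let $N(x)\subseteq G$ be the product of the stable
factors of $G_x^0$ with respect to~$T_xM$. Then
$N(gx)=gN(x)g^{-1}$. Let $Q$ be the normalizer in~$G$ of $N=N(p)$,
where $G_p=K$. We obtain an equivariant map $\pi\colon M_0\to G/Q$,
$x\mapsto N(x)$. It is smooth, since on $G/K\times D$ it is induced by
the projection $G/K\to G/Q$. Hence $M_0=G\times_QF$ with
$F=\pi^{-1}(eQ)$.

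The Lie algebra of~$Q$ is the algebra $\fl$ from the proof of
Theorem~\ref{series}, so $G/Q$ is as claimed. The fibre~$F$ is fixed
pointwise by~$N$, and $N$ has no nonzero fixed vector in $\fg/\fl$.
Therefore $F$ is open in the fixed point set of~$N$ and totally
geodesic. Proposition~\ref{global}(ii), applied to~$T_pM$, bounds its
dimension.

For $x\in F$, the map $(v,X)\mapsto v+X\cdot x$ is an isomorphism of
$N$-modules from $T_xF\oplus\bigoplus_i\F_i^{n_i\times k_i}$
onto~$T_xM$. The summands are distinct isotypic components, so they are
orthogonal. By Schur's Lemma, the scalar product on
$\F_i^{n_i\times k_i}$ has the stated form.
\end{proof}


\end{document}
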